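\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\II}{I\!I}
\DeclareMathOperator{\Ric}{Ric}

\title[Ancient free boundary flows via the time-one map]{Ancient free boundary mean curvature flows via the time-one map}
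\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourni and Franz proved that a free boundary minimal hypersurface of Morse index $I$ is the backward limit of an $I$-parameter family of ancient free boundary mean curvature flows, and that this family contains every ancient flow approaching the hypersurface fast enough. We give a short proof of this theorem, based on linear Schauder theory on a bounded time interval and the inverse function theorem. The ambient boundary need not be convex. The method also recovers their mean-convex ancient solution and shows that it is unique on each side without any nondegeneracy assumption.
\end{abstract}
\maketitle

\section{Introduction}

In finite-dimensional Morse theory, a critical point of index $I$ is the source of an $I$-dimensional family of gradient lines. For the area of hypersurfaces in a manifold $M$ with boundary, the critical points are the \emph{free boundary minimal hypersurfaces}. The gradient flow is the \emph{free boundary mean curvature flow} (see \cite{Sta96}), in which a hypersurface moves by its mean curvature vector while meeting $\partial M$ at a right angle. Gradient lines leaving a critical point correspond to \emph{ancient solutions}, that is, flows defined for all sufficiently negative times.

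Bourni--Franz \cite{BF26} established this picture when $\partial M$ is convex. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

\begin{alphatheorem}[cf.\ Theorems~\ref{construction} and~\ref{uniqueness}]\label{thmA}
Let $\Sigma$ be a compact, two-sided, free boundary minimal hypersurface of Morse index $I$ in a Riemannian manifold with boundary. There is an $I$-parameter family of ancient free boundary mean curvature flows converging exponentially to $\Sigma$ as $t\to-\infty$. It contains every ancient flow given by the graph of a function $u$ over $\Sigma$ such that $\sup_{t\le0}\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}$ is small and
\[
\liminf_{t\to-\infty}\ \abs t\,\norm{u(\cdot,t)}_{C^0(\Sigma)}=0\,.
\]
If $\Sigma$ is nondegenerate, the last condition is not needed.
\end{alphatheorem}

The proof in \cite{BF26} works on the whole half-line $t\le0$. For existence, it develops a weighted linear theory with inhomogeneous boundary data, which is where convexity is used. For rigidity, it combines explicit error estimates, an absorption lemma and a reversed Poincar\'e inequality with the Merle--Zaag lemma \cite{MZ98} and several further steps taken from Choi--Mantoulidis \cite{CM22}.

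We use none of these, and study the time-one map of the flow instead. The apparent obstacle is that the boundary condition $\cB(u)=0$ is nonlinear, so admissible initial data do not form a vector space. We remove it by starting from an \emph{arbitrary} small function $v$ and imposing
\[
\cB(u(\cdot,t))=(1-t)\,\cB(v)\,,\qquad 0\le t\le1\,.
\]
This defines a smooth map $F\colon v\mapsto u(\cdot,1)$ near the origin of $C^{2,\alpha}(\Sigma)$. Every value of $F$ satisfies the true boundary condition, so the small backward orbits of $F$ are exactly the small ancient solutions. Existence then follows from the inverse function theorem, and rigidity from two scalar recursive inequalities. The only a priori estimate required is a linear one, because $\cB(u)$ is affine in $\nabla u$.

The same construction gives the second theorem of \cite{BF26}, with no need for barriers. Uniqueness was proved there for nondegenerate $\Sigma$, and the general case was conjectured in \cite[Section~1.2]{BF26}.

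\begin{alphatheorem}[cf.\ Theorem~\ref{meanconvex}]\label{thmB}
Suppose in addition that $\Sigma$ is connected and unstable, with first eigenvalue $\lambda_1<0$. On each side of $\Sigma$ there is a mean-convex ancient solution converging backward to $\Sigma$ at the rate $e^{-\lambda_1t}$. Up to time translation, these two are the only nonstationary mean-convex ancient solutions converging backward to $\Sigma$ in $C^{1,\alpha}$.
\end{alphatheorem}

\subsection{Further literature}

For closed minimal submanifolds, the analogue of Theorem~\ref{thmA} is due to Choi--Mantoulidis \cite{CM22}, who also show by example that a decay assumption is needed in the degenerate case. Invariant manifolds for general parabolic problems are treated in \cite[Chapter~9]{Lun95} and, for nonlinear boundary conditions, by Latushkin--Pr\"uss--Schnaubelt \cite{LPS06,LPS08}. We do not use these theories.

Our dynamical arguments are classical. The construction of invariant manifolds by the inverse function theorem in a space of sequences goes back to Irwin \cite{Irw70} (see also \cite{Wel76}). The invariant cone in Section~\ref{sec:rigidity} is the one from the Hadamard--Perron theorem, and it plays the role of the Merle--Zaag lemma. Time-one maps and cones were used for rescaled mean curvature flow by Colding--Minicozzi \cite{CoM19} and Sun--Xue \cite{SX22}. The time regularity argument in Lemma~\ref{smoothing} is a version of an idea of Kruzhkov (see \cite{Gil76,Ara15}). Finally, the principle that a one-sided ancient flow is governed by the first eigenfunction comes from Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS24}. Our contribution is the reduction of the free boundary problem to this elementary setting.

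\subsection{Plan of the paper}
Section~\ref{sec:definitions} fixes the notation and states the linear theory that we quote. In Section~\ref{sec:graphs} we write the flow as a scalar equation and introduce the time-one map. The two halves of Theorem~\ref{thmA} are proved in Sections~\ref{sec:construction} and~\ref{sec:rigidity}, and Theorem~\ref{thmB} in Section~\ref{sec:meanconvex}.

\section{Definitions and notation}\label{sec:definitions}

Let $M$ be a smooth Riemannian manifold with boundary, let $\eta$ be the outward unit normal of $\partial M$, and set $\II^{\partial M}(Y,Z)=\langle\nabla_Y\eta,Z\rangle$. Let $\Sigma\subset M$ be a compact, smooth, properly embedded, free boundary minimal hypersurface with unit normal $\nu$ and second fundamental form $A$. We fix $\alpha\in(0,1)$ and a smooth extension $\bar\nu$ of $\nu$ that is tangent to $\partial M$. Constants may depend on these data and on the exponent $\lambda$ introduced below.

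\subsection{The Jacobi operator}
The Jacobi operator and its boundary operator are
\[
Jv=\Delta v+(\abs A^2+\Ric(\nu,\nu))v\,,\qquad bv=\frac{\partial v}{\partial\eta}-\II^{\partial M}(\nu,\nu)v\,.
\]
The problem $-J\varphi=\lambda\varphi$, $b\varphi=0$ has eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$ and an $L^2$-orthonormal basis of smooth eigenfunctions $\varphi_k$. The index $I$ is defined by $\lambda_I<0\le\lambda_{I+1}$, and $\Sigma$ is \emph{nondegenerate} if $\lambda_{I+1}>0$. (To include $I=0$, put $\lambda_0=-1$ in that case.) We write
\[
e^{tJ}v=\sum_k e^{-\lambda_kt}\langle v,\varphi_k\rangle_{L^2}\,\varphi_k\,,
\]
where $t\ge 0$, or $t\in\R$ if the sum is finite. By Green's formula, a classical solution of $w_t=Jw$, $bw=0$ equals $e^{tJ}w(\cdot,0)$. Each operator $J^Ne^J$ is bounded on $L^2(\Sigma)$, so elliptic regularity shows that $e^J\colon L^2(\Sigma)\to C^{2,\alpha}(\Sigma)$ is bounded.

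\subsection{Weighted norms}
On $\Sigma\times[t_1,t_2]$ and $\partial\Sigma\times[t_1,t_2]$, the symbol $C^{k,\alpha}$ denotes the parabolic H\"older space called $H^{k+\alpha,(k+\alpha)/2}$ in \cite{LSU68}. In particular, if $[\,\cdot\,]_\theta$ is the H\"older seminorm of exponent $\theta$ in time, the parabolic $C^{1,\alpha}$-norm of $u$ is equivalent to
\[
\sup_t\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}+[u]_{(1+\alpha)/2}+[\nabla u]_{\alpha/2}\,.
\]
For $\lambda<0$ and $u\colon\Sigma\times(-\infty,0]\to\R$ we set, as in \cite{BF26},
\[
\norm u_{C^{2,\alpha,\lambda}}=\sup_{t\le0}e^{\lambda t}\norm u_{C^{2,\alpha}(\Sigma\times[t-1,t])}\,.
\]

\subsection{Linear parabolic equations}
The following classical statement is the only parabolic theory that we quote. Part~(i) is \cite[Chapter~IV, Theorem~5.3]{LSU68}. Part~(ii) combines the maximum principle \cite[Chapter~I, \S2]{LSU68} with the local Schauder estimate \cite[Chapter~IV, Theorem~10.1]{LSU68}. As usual, these results pass from Euclidean domains to $\Sigma$ by localization.

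\begin{theorem}\label{linear}
For $T\le2$, consider on $\Sigma\times[0,T]$ the problem
\[
w_t-a^{ij}\nabla^2_{ij}w-c^i\nabla_iw-c^0w=f\,,\qquad (\beta\cdot\nabla w+\beta^0w)|_{\partial\Sigma}=g\,,\qquad w(\cdot,0)=v\,.
\]
Assume that $a^{ij},c^i,c^0$ are bounded by $\Lambda$ in $C^{0,\alpha}$, that $\beta,\beta^0$ are bounded by $\Lambda$ in $C^{1,\alpha}$, and that $(a^{ij})\ge\Lambda^{-1}$ and $\beta\cdot\eta\ge\Lambda^{-1}$.
\begin{enumerate}
\item[(i)] If $f\in C^{0,\alpha}$, $g\in C^{1,\alpha}$, and $v\in C^{2,\alpha}(\Sigma)$ satisfies the boundary condition at $t=0$, then there is a unique solution $w\in C^{2,\alpha}(\Sigma\times[0,T])$. It depends continuously on $(f,g,v)$.
\item[(ii)] If moreover $T=2$, $f=0$ and $g=0$, then $\norm w_{C^{2,\alpha}(\Sigma\times[1,2])}\le C(\Lambda)\norm v_{C^0(\Sigma)}$.
\end{enumerate}
\end{theorem}

\section{Graphs over a free boundary minimal hypersurface}\label{sec:graphs}

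\subsection{Graphical mean curvature flow}
The flow of $\bar\nu$ identifies a neighborhood of $\Sigma$ with $\Sigma\times(-r_0,r_0)$, in such a way that $\bar\nu=\partial_s$ and $\partial M$ corresponds to $\partial\Sigma\times(-r_0,r_0)$. The graph of $u$ is the zero set of $\rho=s-u(x,t)$. It moves by mean curvature if and only if $\rho_t=\abs{\nabla\rho}\operatorname{div}(\nabla\rho/\abs{\nabla\rho})$ on this set, with derivatives taken in $M$. It is orthogonal to $\partial M$ if and only if $d\rho(\eta)=0$. Decompose $\eta=\beta(x,s)+\gamma(x,s)\partial_s$ with $\beta(x,s)\in T_x\Sigma$. The flow then reads
\begin{equation}\label{flow}
\begin{cases}
u_t=\cH(u)\eqdef a^{ij}(x,u,\nabla u)\nabla^2_{ij}u+h(x,u,\nabla u)&\text{on $\Sigma$}\\
0=\cB(u)\eqdef\beta(x,u)\cdot\nabla u-\gamma(x,u)&\text{on $\partial\Sigma$}\,,
\end{cases}
\end{equation}
with smooth coefficients. Here $a^{ij}\xi_i\xi_j=\abs\xi^2-\langle\xi,d\rho\rangle^2/\abs{d\rho}^2$ is positive for $0\ne\xi\in T^*\Sigma$, since $\xi$ is not parallel to $d\rho=ds-du$. The vector $\beta$ points strictly out of $\Sigma$, since $\eta$ points strictly out of $M$. As $\Sigma$ is minimal with free boundary, $h(x,0,0)=0$ and $\gamma(x,0)=0$. Moreover,
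\begin{equation}\label{linearization}
D\cH(0)=J\,,\qquad D\cB(0)=b\,.
\end{equation}
The first identity is the usual first variation of the mean curvature. The second holds because $\beta(x,0)=\eta$ and $\partial_s\gamma(x,0)=\langle\nabla_\nu\eta-\nabla_\eta\bar\nu,\nu\rangle=\II^{\partial M}(\nu,\nu)$.

By a \emph{solution} we mean a function with $\abs u<r_0$ that is of class $C^{2,\alpha}$ on compact time intervals and satisfies \eqref{flow}. Unless stated otherwise, ancient solutions are defined for $t\le0$.

\begin{lemma}\label{smoothing}
If $u$ is a solution on $\Sigma\times[0,2]$ with $\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}\le r_0/2$ for all $t$, then
\[
\norm u_{C^{2,\alpha}(\Sigma\times[1,2])}\le C\norm{u(\cdot,0)}_{C^0(\Sigma)}\,.
\]
\end{lemma}

\begin{proof}
Write $h=c^i(x,u,\nabla u)\nabla_iu+c^0(x,u,\nabla u)u$ and $\gamma=-\beta^0(x,u)u$ with smooth $c^i,c^0,\beta^0$. Then \eqref{flow} is a homogeneous linear problem for $u$. Its interior coefficients are smooth functions of $(x,u,\nabla u)$, and its boundary coefficients are smooth functions of $(x,u)$ alone. So the lemma is Theorem~\ref{linear}(ii), once we bound the finite quantities $K_0=[u]_{(1+\alpha)/2}$ and $K_1=[\nabla u]_{\alpha/2}$.

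The interpolation inequality $\norm{\nabla v}_{C^0}^{1+\alpha}\le C\norm v_{C^0}^\alpha\norm v_{C^{1,\alpha}}$, applied to $v=u(\cdot,t_2)-u(\cdot,t_1)$, gives $K_1\le CK_0^{\alpha/(1+\alpha)}$. It therefore suffices to show that $K_0\le C(1+K_1)$.

Fix $x\in\Sigma$ and $t_1<t_2$. Since $u$ is bounded, we may assume that $r=(t_2-t_1)^{1/2}$ is small. In a chart from a fixed finite atlas, choose a closed ball $B$ of radius $r$ containing $x$, and call its center $y$. (This is possible in a half-space chart too.) The function $w(z,t)=u(z,t)-Du(x,t_1)\cdot z$ satisfies $\abs{Dw}\le G\eqdef C(1+K_1)r^\alpha$ on $B\times[t_1,t_2]$. Hence the maximum
\[
\mu(t)=\max_{z\in B}\big(w(z,t)-G\abs{z-y}^2/r\big)
\]
is attained only in the interior of $B$. At a maximum point $D^2u\le2G/r$, so $u_t\le C(G/r+1)\le CG/r$ by \eqref{flow}. Thus $\mu(t_2)-\mu(t_1)\le CGr$. As $\abs{\mu(t)-w(x,t)}\le3Gr$, we get $u(x,t_2)-u(x,t_1)\le C(1+K_1)r^{1+\alpha}$. The lower bound is symmetric.
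\end{proof}

\subsection{The time-one map}
Let $X=C^{2,\alpha}(\Sigma)$, with no boundary condition imposed.

\begin{proposition}\label{timeone}
There is a smooth map $U$ from a neighborhood of $0\in X$ to $C^{2,\alpha}(\Sigma\times[0,1])$, with $U(0)=0$, such that $F(v)\eqdef U(v)(\cdot,1)$ and $S\eqdef DF(0)$ have the following properties.
\begin{enumerate}
\item[(i)] $\cB(F(v))=0$ for every $v$. If $\cB(v)=0$, then $U(v)$ solves \eqref{flow} with initial value $v$. Every solution $u$ that is small in $C^{2,\alpha}(\Sigma\times[0,1])$ equals $U(u(\cdot,0))$.
\item[(ii)] $b(Sv)=0$ for every $v\in X$. If $bv=0$, then $DU(0)v=e^{tJ}v$, and in particular $Sv=e^Jv$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u$ near $0$ in $C^{2,\alpha}(\Sigma\times[0,1])$, define
\[
\cT(u)=\big(u_t-\cH(u),\ \cB(u)-(1-t)\cB(u(\cdot,0)),\ u(\cdot,0)\big)\in C^{0,\alpha}\times C^{1,\alpha}_0\times X\,,
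\]
where $C^{1,\alpha}_0$ consists of the functions in $C^{1,\alpha}(\partial\Sigma\times[0,1])$ that vanish at $t=0$. This map is smooth, because products and compositions with smooth functions are smooth operations on H\"older spaces. By \eqref{linearization}, the equation $D\cT(0)w=(f,g,v)$ means
\begin{equation}\label{relaxed}
w_t-Jw=f\,,\qquad bw=g+(1-t)bv\,,\qquad w(\cdot,0)=v\,.
\end{equation}
The boundary condition holds automatically at $t=0$, so $D\cT(0)$ is an isomorphism by Theorem~\ref{linear}(i). The inverse function theorem lets us define $U(v)=\cT^{-1}(0,0,v)$, and (i) follows. Since $w=DU(0)v$ solves \eqref{relaxed} with $f=0$ and $g=0$, we also get (ii).
\end{proof}

An \emph{orbit} is a sequence $(v_n)_{n\le0}$ near $0\in X$ with $v_{n+1}=F(v_n)$ for $n\le-1$. Every term of an orbit is a value of $F$, and so satisfies $\cB(v_n)=0$. Hence
\begin{equation}\label{glue}
u(\cdot,n+t)=U(v_n)(\cdot,t)\,,\qquad n\le-1\,,\quad 0\le t\le1\,,
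\end{equation}
defines an ancient solution, with $\norm u_{C^{2,\alpha}(\Sigma\times[n,n+1])}\le C\norm{v_n}_X$. (The time derivatives match at integer times because $u_t=\cH(u)$.) Conversely, an ancient solution that is uniformly small in $C^{2,\alpha}$ arises in this way from the orbit $v_n=u(\cdot,n)$.

From now on, fix $j\le I$ and $\lambda<0$ with $\lambda_j<\lambda<\lambda_{j+1}$. Let $V=\operatorname{span}\{\varphi_1,\dots,\varphi_j\}$, let $P$ be the $L^2$-orthogonal projection onto $V$, and write $\abs a=\norm a_{L^2}$ for $a\in V$. Note that $S=e^J$ is invertible on $V$. Theorem~\ref{thmA} concerns the case $j=I$, and Theorem~\ref{thmB} the case $j=1$.

\begin{lemma}\label{splitting}
There are a bounded projection $\Pi$ of $X$ onto $V$ that commutes with $S$, and an equivalent norm on $X$ satisfying $\norm v=\max\{\norm{\Pi v},\norm{v-\Pi v}\}$, such that
\[
\norm{Sv}\ge e^{-\lambda_j}\norm v\quad\text{on $V$}\,,\qquad\norm{Sv}\le e^{-\lambda_{j+1}}\norm v\quad\text{on $\ker\Pi$}\,.
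\]
\end{lemma}

\begin{proof}
Set $\Pi=e^{-J}PS$. By Proposition~\ref{timeone}(ii), $\Pi v=Pv$ whenever $bv=0$. Thus $\Pi$ is a projection onto $V$, and $\Pi S=PS=S\Pi$. If $v\in\ker\Pi$, then $PSv=0$, so for $n\ge2$
\[
\norm{S^nv}_{C^{2,\alpha}}=\norm{e^Je^{(n-2)J}Sv}_{C^{2,\alpha}}\le C\norm{e^{(n-2)J}Sv}_{L^2}\le Ce^{-\lambda_{j+1}n}\norm v_{C^{2,\alpha}}\,.
\]
We may therefore take $\norm v=\sup_{n\ge0}e^{\lambda_{j+1}n}\norm{S^nv}_{C^{2,\alpha}}$ on $\ker\Pi$, and $\norm v=\abs v$ on $V$.
\end{proof}

We use this norm on $X$ in the next two sections. Since $F$ is smooth, there is $K>0$ such that
\begin{equation}\label{taylor}
\norm{D^2F(v)}\le K\quad\text{and}\quad\norm{F(v)-Sv}\le K\norm v^2\qquad\text{for $v$ near $0$}\,.
\end{equation}

\section{Constructing a family of solutions}\label{sec:construction}

\begin{theorem}\label{construction}
For every sufficiently small $a\in V$ there is an ancient solution $u_a$ with
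\begin{equation}\label{expansion}
Pu_a(\cdot,0)=a\,,\qquad\norm{u_a-e^{tJ}a}_{C^{2,\alpha,\lambda}}\le C\abs a^2\,,
\end{equation}
and $a\mapsto u_a(\cdot,0)\in X$ is of class $C^1$. Moreover, there is $\delta>0$ such that every ancient solution $u$ with $\norm u_{C^{2,\alpha,\lambda}}<\delta$ equals $u_a$ for $a=Pu(\cdot,0)$.
\end{theorem}

\begin{proof}
Let $\ell$ be the Banach space of sequences $\mathbf v=(v_n)_{n\le0}$ in $X$ with $\norm{\mathbf v}_\ell=\sup_ne^{\lambda n}\norm{v_n}<\infty$, and let $\ell'$ be the same space with indices $n\le-1$. Near $0\in\ell$, define
\[
\cG(\mathbf v)=\big((v_{n+1}-F(v_n))_{n\le-1},\ Pv_0\big)\in\ell'\times V\,.
\]
By \eqref{taylor} and the inequality $\norm{v_n}\le\norm{\mathbf v}_\ell$, the map $\cG$ is differentiable with Lipschitz derivative, and $D\cG(0)\mathbf v=((v_{n+1}-Sv_n)_n,Pv_0)$. We claim that $D\cG(0)$ is an isomorphism.

Given $\mathbf f\in\ell'$, one solution of $v_{n+1}-Sv_n=f_n$ is
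\[
v_n=\sum_{k<n}S^{n-1-k}(1-\Pi)f_k-\sum_{n\le k\le-1}(S|_V)^{n-1-k}\,\Pi f_k\,.
\]
By Lemma~\ref{splitting}, after multiplication by $e^{\lambda n}$ the two sums are dominated by geometric series with ratios $e^{\lambda-\lambda_{j+1}}<1$ and $e^{\lambda_j-\lambda}<1$. So $\norm{\mathbf v}_\ell\le C\norm{\mathbf f}_{\ell'}$. Next, if $\mathbf v\in\ell$ solves $v_{n+1}=Sv_n$, then
\[
\norm{(1-\Pi)v_n}=\norm{S^k(1-\Pi)v_{n-k}}\le e^{(\lambda-\lambda_{j+1})k}e^{-\lambda n}\norm{\mathbf v}_\ell\to0\quad\text{as $k\to\infty$}\,.
\]
The homogeneous solutions in $\ell$ are therefore exactly the sequences $(e^{nJ}a)_n$ with $a\in V$, and for these $Pv_0=a$. This proves the claim.

By the inverse function theorem, for small $a$ there is a unique small orbit $\mathbf v=\cG^{-1}(0,a)\in\ell$ with $Pv_0=a$. It is a $C^1$ function of $a$, and $\norm{\mathbf v-(e^{nJ}a)_n}_\ell\le C\abs a^2$. Define $u_a$ by \eqref{glue}. Proposition~\ref{timeone}(ii) gives
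\[
U(v_n)=DU(0)v_n+O(\norm{v_n}^2)=e^{(n+t)J}a+O(\abs a^2e^{-\lambda n})\quad\text{in $C^{2,\alpha}(\Sigma\times[0,1])$}\,,
\]
which is \eqref{expansion}. Finally, an ancient solution with small $C^{2,\alpha,\lambda}$-norm comes from an orbit that is small in $\ell$, so it is one of the $u_a$.
\end{proof}

\begin{remark}
Let $j=I$ and $a=\sum_ka_k\varphi_k$. If $\eps$ is small and $\abs a<\eps$, the theorem shows that there is exactly one function $w$ with $\norm w_{C^{2,\alpha,\lambda}}<\eps$ and $Pw(\cdot,0)=0$ for which $\sum_ka_k\varphi_ke^{-\lambda_kt}+w$ solves \eqref{flow}. This is the family constructed in \cite[Theorem~4.4]{BF26}.
\end{remark}

\section{Rigidity of the constructed solutions}\label{sec:rigidity}

In this section $j=I$, so that $\lambda\in(\lambda_I,0)$.

\begin{theorem}\label{uniqueness}
There is $\eps>0$ with the following property. Let $u$ be an ancient solution such that $\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}<\eps$ for all $t\le0$. Assume that $\Sigma$ is nondegenerate, or that
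\begin{equation}\label{decay}
\liminf_{t\to-\infty}\ \abs t\,\norm{u(\cdot,t)}_{C^0(\Sigma)}=0\,.
\end{equation}
Then $u=u_a$ for $a=Pu(\cdot,0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{smoothing}, $v_n=u(\cdot,n)$ is an orbit with $\norm{v_n}\le C\eps$. The same lemma gives $\norm{v_n}\le C\norm{u(\cdot,t)}_{C^0}$ whenever $t+1\le n\le t+2\le0$, so \eqref{decay} implies $\liminf_{n\to-\infty}\abs n\norm{v_n}=0$.

Put $x_n=\norm{\Pi v_n}$ and $y_n=\norm{v_n-\Pi v_n}$, so that $\norm{v_n}=\max\{x_n,y_n\}$. By Lemma~\ref{splitting} and \eqref{taylor},
\begin{equation}\label{recursion}
x_{n+1}\ge e^{-\lambda_I}x_n-K\norm{v_n}^2\,,\qquad y_{n+1}\le e^{-\lambda_{I+1}}y_n+K\norm{v_n}^2\,.
\end{equation}
Take $\eps$ so small that $\sigma\eqdef K\sup_n\norm{v_n}$ satisfies $1+\sigma\le e^{-\lambda}\le e^{-\lambda_I}-\sigma$, and also $e^{-\lambda_{I+1}}+\sigma<1$ if $\Sigma$ is nondegenerate. Since $\lambda_{I+1}\ge0$, it follows from \eqref{recursion} that
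\begin{equation}\label{cone}
y_n\le x_n\quad\Longrightarrow\quad y_{n+1}\le e^{-\lambda}x_n\le x_{n+1}\,.
\end{equation}

We claim that $y_n\le x_n$ for all $n$. Suppose that $y_N>x_N$ for some $N$. Then \eqref{cone} forces $y_n>x_n$ for all $n\le N$, so $\norm{v_n}=y_n>0$ and
\[
y_{n+1}\le(e^{-\lambda_{I+1}}+Ky_n)\,y_n\qquad\text{for $n<N$}\,.
\]
If $\Sigma$ is nondegenerate, this gives $y_N\le(e^{-\lambda_{I+1}}+\sigma)^{N-n}y_n\to0$ as $n\to-\infty$, which is absurd. In general it gives $y_{n+1}\le(1+Ky_n)y_n$, whence $1/y_n\le1/y_{n+1}+K$. Summing, we find $1/y_n\le1/y_N+K(N-n)$. Thus $\liminf_{n\to-\infty}\abs n\norm{v_n}\ge1/K$, contrary to \eqref{decay}. The claim follows.

Now \eqref{cone} yields $\norm{v_n}=x_n\le e^{-\lambda n}x_0\le C\eps e^{-\lambda n}$ for all $n\le0$. Therefore $\norm u_{C^{2,\alpha,\lambda}}\le C\eps$, and we conclude by Theorem~\ref{construction}.
\end{proof}

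This completes the proof of Theorem~\ref{thmA}.

\begin{remark}
Theorem~\ref{uniqueness} contains \cite[Theorem~5.4 and Corollary~5.6]{BF26}, where the parabolic $C^{1,\alpha}$-norm is assumed small and a time translation is allowed. With such a translation, $\eps$ can be chosen independently of $\lambda$. Indeed, the theorem for the exponent $\lambda_I/2$ shows that $u\to0$ in $C^{2,\alpha}$ as $t\to-\infty$, so a translate of $u$ satisfies the hypothesis for any other exponent.
\end{remark}

\section{Mean-convex ancient solutions}\label{sec:meanconvex}

Assume now that $\Sigma$ is connected and $\lambda_1<0$. Then $\lambda_1<\lambda_2$, and we can take $\varphi_1>0$ on all of $\Sigma$. We use Theorem~\ref{construction} with $j=1$, so that $V=\R\varphi_1$.

The normal speed of a solution is a positive multiple of $u_t$. Hence a solution is mean-convex exactly when $u_t\ge0$ everywhere or $u_t\le0$ everywhere. If it also converges backward to $\Sigma$, then $u\ge0$ or $u\le0$, respectively. Theorem~\ref{thmB} is thus a consequence of the following.

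\begin{theorem}\label{meanconvex}
There are solutions $u^\pm$, defined for all sufficiently negative $t$, such that
\[
\pm u^\pm_t>0\,,\qquad e^{\lambda_1t}u^\pm(\cdot,t)\to\pm\varphi_1\quad\text{in $C^{2,\alpha}(\Sigma)$ as $t\to-\infty$}\,.
\]
If $u\not\equiv0$ is an ancient solution with $\pm u\ge0$ and $\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}\to0$ as $t\to-\infty$, then $u$ agrees with a time translate of $u^\pm$ wherever both are defined.
\end{theorem}

\begin{proof}
The two signs are symmetric, so we treat the positive one. Solutions that agree at one time agree at all later times, since their difference solves a homogeneous problem as in Theorem~\ref{linear}. For an ancient solution $u$, set $p(t)=\int_\Sigma u(\cdot,t)\varphi_1$.

\emph{Step 1: solutions with small $C^{2,\alpha,\lambda}$-norm.} If $u$ is such a solution, then so is $u(\cdot,\tau+\cdot\,)$ for each $\tau\le0$. By Theorem~\ref{construction}, this translate equals $u_{p(\tau)\varphi_1}$. Evaluating \eqref{expansion} at time zero, we get for all $\tau\le 0$
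\[
u=p\varphi_1+O(p^2)\quad\text{in $C^{2,\alpha}(\Sigma)$}\,,\qquad u_t=-\lambda_1p\varphi_1+O(p^2)\quad\text{in $C^0(\Sigma)$}\,.
\]
In particular $p'=-\lambda_1p+O(p^2)$, so either $u\equiv0$ or $p$ never vanishes. Suppose that $p>0$. Then $u_t>0$, as $p$ is small. Also $(\log p)'=-\lambda_1+O(p)$ with $p$ integrable, so $e^{\lambda_1t}p(t)$ has a positive limit as $t\to-\infty$. A suitable time translate of $u_{s\varphi_1}$, with $s>0$ small, is therefore the desired $u^+$. Furthermore, any two solutions in this class with $p>0$ take a common value of $p$, because $p\to0$ for both. Since $p(\tau)$ determines $u(\cdot,\tau+\cdot\,)$, they are time translates of one another.

\emph{Step 2: nonnegative solutions.} Let $u\ge0$ be as in the statement. After a time translation, $\norm{u(\cdot,t)}_{C^{1,\alpha}(\Sigma)}<\eps$ for all $t\le0$, with $\eps$ as small as we like. By Step~1, it suffices to prove that $\norm u_{C^{2,\alpha,\lambda}}\le C\eps$. Set
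\[
N(t)=\sup_{\tau\le t}\norm{u(\cdot,\tau)}_{C^{2,\alpha}(\Sigma)}\,,\qquad\bar p(t)=\sup_{\tau\le t}p(\tau)\,.
\]
Lemma~\ref{smoothing} gives $N\le C\eps$. Together with interpolation and the inequalities $u\ge0$, $\varphi_1>0$, it also gives
\[
N(t)\le C\sup_{\tau\le t}\norm{u(\cdot,\tau)}_{C^0}\le\tfrac12N(t)+C\sup_{\tau\le t}\norm{u(\cdot,\tau)}_{L^1}\le\tfrac12N(t)+C\bar p(t)\,,
\]
so $N\le C\bar p$. By \eqref{flow} and \eqref{linearization}, both $u_t-Ju$ and $bu$ are $O(N^2)$. Green's formula then yields $p'=-\lambda_1p+O(N^2)$. Integrating over $[\tau-1,\tau]$, we obtain
\[
e^{-\lambda_1}p(\tau-1)\le p(\tau)+CN(\tau)^2\le(1+C\eps)\,\bar p(\tau)\,.
\]
For small $\eps$ we have $(1+C\eps)e^{\lambda_1}\le e^\lambda$, and taking the supremum over $\tau\le t$ gives $\bar p(t-1)\le e^\lambda\bar p(t)$. Hence $N(t)\le C\eps e^{-\lambda t}$, and Lemma~\ref{smoothing} shows that $\norm u_{C^{2,\alpha,\lambda}}\le C\eps$.
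\end{proof}

\end{document}
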